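\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kl}{\mathrm{Kl}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\pmod}[1]{\,\,(\mathrm{mod}\,{#1})}

\title[The divisor function to individual moduli]{The divisor function in arithmetic progressions to individual moduli of exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the divisor function in progressions to a single square-free modulus $q\leq X^{2/3}(\log X)^{4/3-\eps}$, just past the range of Selberg and Hooley. For every such modulus, primes included, the expected asymptotic formula holds in all but $X^{o(1)}$ primitive residue classes. It holds in every primitive class under a mild condition on the factorization of $q$. We deduce an asymptotic formula for the divisor function along the binary cubic polynomials $xF(y)+G(y)$ with $F$ quadratic.
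\end{abstract}
\maketitle

\section{Introduction}
For coprime $a$ and $q$, the error term in the divisor problem for the class $a$ modulo $q$ is
\[
\Delta(X;q,a):=\sum_{\substack{n\leq X\\ n\equiv a\pmod q}}d(n)-\frac1{\varphi(q)}\sum_{\substack{n\leq X\\ (n,q)=1}}d(n).
\]
The subtracted main term has order $\varphi(q)q^{-2}X\log X$. The bound $\Delta(X;q,a)\ll X^{o(1)}(q^{1/2}+X^{1/3})$ of Selberg and Hooley \cite{Hooley} therefore gives an asymptotic formula when $q\leq X^{2/3-\eps}$.

Three kinds of results reach moduli of size $X^{2/3}$. The first averages over $q$ with $a$ fixed. This goes back to Fouvry \cite{Fouvry} and Fouvry and Iwaniec \cite{FI}, and recently Grimmelt and Merikoski \cite{GM} treated almost all $q\leq X^{2/3}(\log X)^A$. The second concerns special moduli, such as smooth square-free numbers (Irving \cite{Irving}) and high prime powers (Khan \cite{Khan}, Liu, Shparlinski, and Zhang \cite{LSZ}). The third averages over $a$. Blomer's variance bound \cite{Blomer}, which sharpens \cite{BHS}, leaves $X^{1/3+o(1)}$ exceptional classes for $q=X^{2/3+o(1)}$. Kerr and Shparlinski \cite{KerrS} treat sparser families of classes, but as far as we know all earlier bounds for the number of exceptions are a fixed power of $X$.

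In this paper the modulus is fixed, and we bring the number of exceptions down to $X^{o(1)}$. Throughout, $X$ is large and $\cL:=\log X$.

\begin{theorem}\label{thm:few}
Let $q\leq X^{2/3}\cL^2$ be square-free and let $1\leq\lambda\leq\cL/(\log\cL)^3$. Then
\begin{equation}\label{eq:main}
\Delta(X;q,a)\ll \frac{X^{1/3}\cL}{\lambda^{4/3}}+\frac{X}{q\cL}
\end{equation}
for all primitive classes $a$ modulo $q$ with at most $\exp(O(\sqrt{\lambda\cL}\log\cL))$ exceptions. The implied constants are absolute.
\end{theorem}

Thus for every square-free $q\leq X^{2/3}\cL^{4/3-\eps}$ the asymptotic formula holds in all but $X^{o(1)}$ primitive classes. For $q\ll X^{2/3}$ there are at most $\exp(\cL^{1/2+o(1)})$ exceptions. One factor of $q$, of almost any size, removes the exceptions completely.

\begin{theorem}\label{thm:all}
Let $q\leq X^{2/3}\cL^2$ be square-free and let $\lambda\geq1$. If $q$ has a divisor in $[\cL^{\lambda},X^{1/3}\cL^{-\lambda}]$, then \eqref{eq:main} holds for every $a$ coprime to $q$.
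\end{theorem}

Since no average is involved, the method applies to thin sets of moduli with a varying class. Grimmelt and Merikoski \cite{GM} evaluated $\sum_{x,y\leq T}d(xy^2+1)$ with error $T^2(\log T)^{1/2+o(1)}$ and suggested that $xy^2+G(y)$ should also be accessible. We prove this, with any quadratic in place of $y^2$ and with a smaller error. We set $d(-n)=d(n)$ and $d(0)=0$, and write $c_t(n)$ for the Ramanujan sum.

\begin{theorem}\label{thm:cubic}
Let $F,G\in\Z[y]$ have no common root, with $\deg F=2$ and $\deg G\leq3$. Then for every $\eps>0$
\[
\sum_{x,y\leq T}d(xF(y)+G(y))=3\mathfrak S\,T^2\log T+O_{F,G,\eps}\bigl(T^2(\log T)^\eps\bigr),
\]
where
\[
\mathfrak S:=\sum_{t\geq1}\frac1{t^2}\sum_{\substack{y\,(t)\\ t\mid F(y)}}c_t(G(y))>0.
\]
\end{theorem}

Our second application is to the modular hyperbola. Every non-zero class modulo a prime $p$ is a product $mn$ with $1\leq m,n\ll p^{3/4}$, and lowering this bound is a well-known problem (see \cite{Shparlinski}).

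\begin{theorem}\label{thm:hyperbola}
There is a constant $C$ with the following property. Let $p$ be a large prime and let $1\leq\lambda\leq\log p/(\log\log p)^3$. Then all but $\exp(O(\sqrt{\lambda\log p}\,\log\log p))$ classes modulo $p$ contain a product $mn$ with $1\leq m,n\leq Cp^{3/4}/\lambda$.
\end{theorem}

\subsection{A factorable estimate}
Theorems \ref{thm:all} and \ref{thm:cubic} rest on the following estimate, proved in Section \ref{sec:factorable}. It does not require $q$ to be square-free.

\begin{theorem}\label{thm:factorable}
Let $A,\lambda\geq1$ and $q\leq X^{2/3}\cL^2$ with $d(q)\leq\cL^A$. Suppose that $q=rs$ with $(r,s)=1$, $s$ cube-free, and $\cL^\lambda\leq r\leq X^{1/3}\cL^{-\lambda}$. Let $q=q_1q_2q_3$ be any factorization into pairwise coprime factors with $q_1,q_2\leq X^{0.33}$. Then for all $Z\leq X$ and $(a,q)=1$
\[
\Delta(Z;q,a)\ll_A d(q_3)\frac{X^{1/3}\cL}{\lambda^{4/3}}+\frac X{q\cL}.
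\]
\end{theorem}

\subsection{Remarks}
\begin{enumerate}
\item We do not improve the exponent $2/3$, which is the main open problem here. Our gain in the range is a power of $\log X$, because we estimate trivially the dual terms that have no small prime factor. For prime $q$ we also cannot exclude exceptional classes altogether.
\item Theorem \ref{thm:all} does not contain \cite[Theorem 1.1]{GM}, where the average over $q$ gives a stronger saving in a longer range.
\item Let $q=X^{2/3}\cL^{O(1)}$ and $R=\cL^\lambda\leq X^{1/20}$. If Theorem \ref{thm:all} does not apply for lack of a divisor, then $q=up$ or $q=up_1p_2$, where $u<R$ and the primes exceed $X^{1/3}/R$. These moduli have density $O(\log R/\log X)$.
\end{enumerate}

\subsection{Sketch of the proof}
For $q=X^{2/3}$, Vorono\"\i\ summation turns $\Delta(X;q,a)$ into roughly
\[
\sum_{n\leq\sqrt q}d(n)\Kl(an;q),
\]
and the trivial bound for this sum has the same order as the main term. In \cite{GM} cancellation comes from averaging over a small factor of $q$. We use a small prime factor $\ell\sim L$ of $n$ instead, and are led to
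\[
\sum_{k\leq\sqrt q/L}\Bigl|\sum_{\ell\sim L}\Kl(a\ell k;q)\Bigr|^2.
\]
This device goes back to Daboussi and K\'atai \cite{Katai}. Korolev and Shparlinski \cite{KS} applied it to the same dual sum for prime $q$ and lengths at least $q^{1/2+\eps}$, where the sum over $k$ can be completed. Our $k$ is too short for that. If $q$ has a suitable factor, then Heath-Brown's $q$-van der Corput method \cite{HB}, used as in \cite{GM}, handles it and gives Theorem \ref{thm:all}.

For Theorem \ref{thm:few} we do not try to sum over $k$. A high moment, in the spirit of the large value estimates in \cite{MR}, shows that $\sum_{\ell\sim L}\Kl(\ell x;q)$ is large for at most $q^{1/2+o(1)}$ residues $x$, even though $L=q^{o(1)}$. Each exceptional class $a$ produces $q^{1/2-o(1)}$ such residues $x=ak$. Dilates of an interval shorter than $\sqrt q$ are mostly almost disjoint, so there is room for only $q^{o(1)}$ exceptional classes.

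\section{Lemmas on Kloosterman sums}
The letters $p$ and $\ell$ denote primes, $e_q(x)=e^{2\pi ix/q}$, and $n\sim N$ means $N<n\leq2N$. The sum
\[
\Kl(a;q):=q^{-1/2}\sum_{x\,(q)^*}e_q(ax+\overline x)
\]
is real, and for $(r,s)=1$ it satisfies
\begin{equation}\label{eq:basic}
\Kl(a;rs)=\Kl(\overline s^2a;r)\Kl(\overline r^2a;s),\qquad |\Kl(a;q)|\leq d(q).
\end{equation}
The inequality is the Estermann--Weil bound and holds for all $a$. We also use the elementary facts
\begin{equation}\label{eq:elem}
\sum_{a\,(q)}\Kl(a;q)^2=\varphi(q),\qquad |\Kl(a;p^j)|\leq p^{-1/2}\quad\text{if }p\mid a.
\end{equation}

\subsection{Complete sums to prime moduli}
The first lemma is a special case of a result of Fouvry, Kowalski, and Michel \cite[Corollary 3.3]{FKM}.

\begin{lemma}\label{le:p}
If $p\nmid a_1a_2(a_1-a_2)(b_1-b_2)$, then for all $h\in\Z$
\[
\sum_{x\,(p)}e_p(hx)\prod_{i,j=1}^2\Kl(a_i(x+b_j);p)\ll p^{1/2}.
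\]
\end{lemma}

For long products we need to know how the constant depends on the number of factors.

\begin{lemma}\label{le:long}
Let $p>2$ and let $c_1,\dots,c_k\in\F_p^*$, where some $c_i$ differs from all the others. Then
\[
\Bigl|\sum_{x\,(p)}\prod_{i=1}^k\Kl(c_ix;p)\Bigr|\leq2^kp^{1/2}.
\]
\end{lemma}
\begin{proof}
By \cite[Theorem 4.1.1]{Katz}, the function $-\Kl(x;p)$ on $\F_p^*$ is the trace function of a sheaf $\mathcal K$ of rank $2$. This sheaf is lisse and pure of weight $0$ on $\mathbb G_m$, is tame at $0$, and has both breaks equal to $1/2$ at $\infty$. A direct sum of distinct dilates $[\times c]^*\mathcal K$ has as geometric monodromy group the full product of copies of $\mathrm{SL}_2$ \cite[Sections 2 and 3]{FKM}.

One of these dilates occurs exactly once in $\mathcal F=\bigotimes_i[\times c_i]^*\mathcal K$. Hence $\mathcal F$ has no geometric coinvariants, and $H^0_c(\mathcal F)=H^2_c(\mathcal F)=0$. All breaks of $\mathcal F$ at $\infty$ are at most $1/2$, so the Euler--Poincar\'e formula gives $\dim H^1_c(\mathcal F)=\mathrm{Swan}_\infty(\mathcal F)\leq2^{k-1}$. By Deligne's theorem \cite{Deligne} the terms $x\neq0$ contribute at most $2^{k-1}p^{1/2}$. The term $x=0$ contributes at most $1$.
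\end{proof}

By Katz's Sato--Tate law \cite[Example 13.6]{Katz}, the mean of $|\Kl(a;p)|$ over $a\in\F_p^*$ tends to $8/(3\pi)$. So for all large $p$
\begin{equation}\label{eq:ST}
\sum_{a\,(p)^*}|\Kl(a;p)|\leq0.9\,(p-1).
\end{equation}

\subsection{Complete sums to prime square moduli}
The next lemma is the non-degenerate case of \cite[Lemma 2.2]{GM}. We include the short proof.

\begin{lemma}\label{le:p2}
If $p\nmid a_1a_2(a_1-a_2)(b_1-b_2)$, then for all $h\in\Z$
\[
\sum_{x\,(p^2)}e_{p^2}(hx)\prod_{i,j=1}^2\Kl(a_i(x+b_j);p^2)\ll p.
\]
\end{lemma}
\begin{proof}
We have $\Kl(c;p^2)=\sum_y e_{p^2}(cy+\overline y)$, where $0<y<p$ and $cy^2\equiv1\pmod p$. Insert this, write $x=x_0+pz$, and sum over $z$ modulo $p$. The sum is then at most $p$ times the number of solutions in $\F_p$ of
\[
a_i(x_0+b_j)y_{ij}^2=1\quad(i,j=1,2),\qquad h+\sum_{i,j}a_iy_{ij}=0.
\]
Here $y_{2j}=\omega_jy_{1j}$ with $\omega_j^2=a_1/a_2$. Fix $\omega_1,\omega_2$ and put $c_j=a_1+a_2\omega_j$, which is non-zero because $a_1\neq a_2$. Then
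\[
h+c_1y_{11}+c_2y_{12}=0,\qquad y_{12}^2-y_{11}^2=a_1(b_1-b_2)y_{11}^2y_{12}^2.
\]
Eliminating $y_{12}$ gives an equation of degree exactly four for $y_{11}$, and $y_{11}$ determines the other unknowns.
\end{proof}

\subsection{Incomplete sums}
The following is a variant of \cite[Lemma 2.4]{GM} with a single modulus.

\begin{lemma}\label{le:vdc}
Let $s$ be cube-free and coprime to $ra_1a_2$, and let $I$ be an interval containing at most $K$ integers. Then
\[
\Bigl|\sum_{k\in I}\Kl(a_1k;rs)\Kl(a_2k;rs)\Bigr|^2\ll d(rs)^{O(1)}K\Bigl(r+(a_1-a_2,s)\Bigl(\frac K{\sqrt s}+\sqrt s\log2s\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
This is trivial for $K<r$, so let $H=\lfloor K/r\rfloor\geq1$. By \eqref{eq:basic} the sum is $\sum_k\phi(k)f(k)$, where $\phi$ has period $r$, $|\phi|\leq d(r)^2$, and
\[
f(k)=\1_{k\in I}\,\Kl(a_1\overline r^2k;s)\Kl(a_2\overline r^2k;s).
\]
It equals $H^{-1}\sum_k\phi(k)\sum_{h\leq H}f(k+hr)$. By Cauchy--Schwarz its square is
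\[
\ll d(r)^4\frac KH\sum_{|h|<H}\Bigl|\sum_kf(k)f(k+hr)\Bigr|.
\]
The term $h=0$ contributes $\ll d(rs)^4Kr$. For $h\neq0$ we complete the sum over $k$ and factor the complete sums by the Chinese remainder theorem. We use Lemma \ref{le:p} or \ref{le:p2} at the primes $p\nmid(a_1-a_2)h$ and the trivial bound at the others. This gives
\[
\sum_kf(k)f(k+hr)\ll d(s)^{O(1)}\Bigl(\frac Ks+\log2s\Bigr)\sqrt s\,(a_1-a_2,s)(h,s).
\]
Finally, $\sum_{0<h<H}(h,s)\leq Hd(s)$.
\end{proof}

\section{Bilinear sums with a small prime variable}\label{sec:bilinear}
In this section $q\leq X^{2/3}\cL^2$ and $d(q)\leq\cL^A$, and implied constants may depend on $A$. We put
\[
B=10A+20,\qquad N_0=X^{1/3}\cL^B,\qquad\cT=\{t\mid q:\ t\geq X^{2/3}\cL^{-B}\},
\]
and, with $I$ running over intervals,
\[
M_{t,L}(x):=\max_{I\subseteq(L,2L]}\Bigl|\sum_{\ell\in I,\ \ell\nmid q}\Kl(\ell x;t)\Bigr|.
\]
Let $P\geq\cL^{6B}$ and $2\leq Q\leq X$. We call a primitive class $a$ modulo $q$ \emph{$(P,Q)$-regular} if
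\begin{equation}\label{eq:regular}
\sum_{k\leq N_0/L}M_{t,L}(\pm ak)^2\leq N_0L\,\cL^{-10B}
\end{equation}
for both signs, all $t\in\cT$, and all $L=2^jP\leq Q$ with $j\geq0$. Let $\cP$ be the set of primes in $(P,Q]$ that do not divide $q$. Let $\cS$ be the set of positive integers with a prime factor in $\cP$.

\begin{lemma}\label{le:ramare}
If $a$ is $(P,Q)$-regular, $t\in\cT$, and $N\leq N_0$, then
\[
\sum_{n\leq N,\ n\in\cS}d(n)\Kl(\pm an;t)\ll N_0\cL^{3-5B}.
\]
\end{lemma}
\begin{proof}
Let $\omega_\cP(k)$ be the number of primes in $\cP$ that divide $k$. If $\ell^2\nmid n$ for all $\ell\in\cP$, then we have Ramar\'e's identity (cf.\ \cite{MR})
\begin{equation}\label{eq:ramare}
\1_{n\in\cS}=\sum_{\ell k=n,\ \ell\in\cP}\frac1{1+\omega_\cP(k)},
\end{equation}
and $d(n)=2d(k)$ in each term. For the other $n$ both sides of \eqref{eq:ramare} lie in $[0,1]$, so these $n$ cause an error $\ll N_0\cL^{A+1}/P$. Splitting $\ell$ dyadically, we bound what remains by a constant times
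\begin{equation}\label{eq:typeII}
\sum_{L=2^jP\leq Q}\ \sum_{k\leq N_0/L}d(k)M_{t,L}(\pm ak)\ll N_0\cL^{3-5B}.
\end{equation}
Here we used Cauchy--Schwarz, $\sum_{k\leq K}d(k)^2\ll K\cL^3$, and \eqref{eq:regular}.
\end{proof}

\subsection{Factorable moduli}
\begin{proposition}\label{pr:factorable}
There is a constant $B'\geq6B$, depending only on $A$, with the following property. If $q=rs$ with $(r,s)=1$, $s$ cube-free, and $\cL\leq R\leq r\leq X^{1/3}/R$, then every primitive class is $(\cL^{B'},R^{1/8})$-regular.
\end{proposition}
\begin{proof}
Let $t\in\cT$, $L\leq R^{1/8}$, and $K=N_0/L$. Write $t=r's'$ with $r'\mid r$ and $s'\mid s$. Then $r'\leq X^{1/3}/R$ and $R\leq s'\leq X^{2/3}\cL^2/R$. For distinct primes $\ell_1,\ell_2\sim L$ not dividing $q$, Lemma \ref{le:vdc} gives
\[
\Bigl|\sum_{k\leq K}\Kl(a\ell_1k;t)\Kl(a\ell_2k;t)\Bigr|^2\ll\cL^{O(1)}K^2\Bigl(\frac{r'}K+\frac L{\sqrt{s'}}+\frac{L\sqrt{s'}}K\Bigr)\ll\cL^{O(1)}\frac{K^2L^2}{\sqrt R}.
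\]
This is $\ll\cL^{O(1)}K^2/L^2$. Adding the terms $\ell_1=\ell_2$, we get for each fixed interval $I\subseteq(L,2L]$
\[
\sum_{k\leq K}\Bigl|\sum_{\ell\in I,\ \ell\nmid q}\Kl(a\ell k;t)\Bigr|^2\ll\cL^{O(1)}KL.
\]
Cut $(L,2L]$ into $J=\lceil L^{1/4}\rceil$ equal parts. Any interval differs from a union of consecutive parts by $O(L/J)$ integers. Hence
\[
\sum_{k\leq K}M_{t,L}(ak)^2\ll\cL^{O(1)}(J^2KL+KL^2J^{-2})\ll\cL^{O(1)}N_0L^{1/2}.
\]
The same holds for $-a$. This gives \eqref{eq:regular} for $L\geq\cL^{B'}$ if $B'$ is large enough.
\end{proof}

\subsection{General square-free moduli}
We first show that a set of size about $K$ can have large intersection with only a few dilates of $[1,K]$.

\begin{lemma}\label{le:dilates}
Let $1\leq K<\sqrt t$, $\cX\subseteq\Z/t\Z$, and $\eta>0$. Put $J=1+2|\cX|/(\eta^2K)$. Then at most $J^4$ primitive classes $a$ modulo $t$ satisfy
\begin{equation}\label{eq:many}
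\#\{1\leq k\leq K:\ ak\in\cX\}\geq\eta K.
\end{equation}
\end{lemma}
\begin{proof}
Call primitive classes $a,a'$ neighbours if $au\equiv a'v\pmod t$ for some $1\leq u,v\leq J$. Given $a,u,v$ there are at most $(v,t)\leq J$ choices for $a'$. So each class has at most $J^3$ neighbours, itself included.

Suppose that $a,a'$ are not neighbours, and consider the solutions $(k,k')\in[1,K]^2$ of $ak\equiv a'k'\pmod t$. Any two of them satisfy $k_1k_2'\equiv k_2k_1'\pmod t$, and hence $k_1k_2'=k_2k_1'$ since $K^2<t$. So they lie on a line through the origin. The integer solutions on this line are the multiples of one vector $(u,v)$, and $\max(u,v)>J$. Thus there are at most $K/J$ solutions in $[1,K]^2$.

Let $a_1,\dots,a_n$ be a maximal set of classes that satisfy \eqref{eq:many} and are pairwise not neighbours. Let $\nu(x)$ count the pairs $(i,k)$ with $k\leq K$ and $a_ik\equiv x\pmod t$. By Cauchy--Schwarz
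\[
(n\eta K)^2\leq|\cX|\sum_{x\,(t)}\nu(x)^2\leq\frac{J\eta^2K}2\Bigl(nK+\frac{n^2K}J\Bigr).
\]
Hence $n\leq J$. Every class satisfying \eqref{eq:many} is a neighbour of some $a_i$, and the lemma follows.
\end{proof}

\begin{proposition}\label{pr:general}
Let $q$ be square-free and $1\leq\lambda\leq\cL/(\log\cL)^3$. Put
\[
P=\exp(\sqrt{\cL/\lambda}),\qquad Q=P^\lambda,\qquad E=\exp(\sqrt{\lambda\cL}\log\cL).
\]
Then all but $E^{O(1)}$ primitive classes modulo $q$ are $(P,Q)$-regular.
\end{proposition}
\begin{proof}
Note that $P$ exceeds every fixed power of $\cL$ and that $Q\leq E=X^{o(1)}$. Fix $t\in\cT$ and $P\leq L\leq Q$, and put
\[
K=N_0/L,\qquad V=\cL^{6B},\qquad\cX=\{x\in\Z/t\Z:\ M_{t,L}(x)>L/V\}.
\]
Let $m=\lceil\sqrt{\lambda\cL}\rceil$, so that $L^m\geq X$, $m\leq\cL$, and $\cL^m\leq E^2$. For an interval $I\subseteq(L,2L]$ we have by \eqref{eq:basic}
\[
\sum_{x\,(t)}\Bigl(\sum_{\ell\in I,\ \ell\nmid q}\Kl(\ell x;t)\Bigr)^{2m}=\sum_{\substack{\ell_1,\dots,\ell_{2m}\in I\\ \ell_i\nmid q}}\ \prod_{p\mid t}\ \sum_{x\,(p)}\prod_{i=1}^{2m}\Kl(\ell_ix;p).
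\]
Suppose that some $\ell_i$ differs from all the others. We use Lemma \ref{le:long} for $p>2Q$ and the trivial bound $4^mp$ for $p\leq2Q$. Since $\omega(t)\ll\log\cL$, the product over $p$ has absolute value at most
\[
d(t)^{2m}(2Q)^{\omega(t)/2}\sqrt t\leq E^{O(1)}\sqrt t.
\]
Every other tuple has at most $m$ distinct entries. There are at most $m^{2m}L^m$ such tuples, and each contributes at most $d(t)^{2m}t$. As $t\leq L^m$, the moment is at most $E^{O(1)}L^{2m}\sqrt t$. Markov's inequality and a sum over the $O(L^2)$ possible sets $I\cap\Z$ give
\[
|\cX|\leq E^{O(1)}\sqrt t\leq E^{O(1)}K.
\]

We have $1\leq K\leq X^{1/3}\cL^B/P<\sqrt t$, so Lemma \ref{le:dilates} applies with $\eta=V^{-2}$. For all but $E^{O(1)}$ primitive classes $a$ modulo $t$, fewer than $K/V^2$ of the $k\leq K$ have $ak\in\cX$. For these classes
\[
\sum_{k\leq K}M_{t,L}(ak)^2\leq K\frac{L^2}{V^2}+\frac K{V^2}L^2d(t)^2\leq N_0L\,\cL^{-10B}.
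\]
A class modulo $t$ has at most $\cL^{B+2}$ lifts modulo $q$, and there are $\cL^{O(1)}$ choices of $t$, $L$, and the sign.
\end{proof}

\section{Proof of the factorable estimate}\label{sec:factorable}
We use Shiu's theorem \cite[Theorem 1]{Shiu} in the following form. Let $\alpha>0$ be fixed and let $f$ be multiplicative with $0\leq f(n)\leq d(n)$. If $(c,m)=1$, $m\leq y^{1-\alpha}$, and $x^\alpha\leq y\leq x$, then
\begin{equation}\label{eq:shiu}
\sum_{\substack{x-y<n\leq x\\ n\equiv c\pmod m}}f(n)\ll\frac y{\varphi(m)\log x}\exp\Bigl(\sum_{p\leq x,\ p\nmid m}\frac{f(p)}p\Bigr).
\end{equation}
For $f=d$ the right-hand side is $\ll y(\log x)/m$. In the next two subsections
\begin{equation}\label{eq:split}
q=q_0q_1q_2q_3\leq X^{2/3}\cL^2,\qquad q_0q_1\leq X^{0.33},\qquad q_0q_2\leq X^{0.33},
\end{equation}
where the $q_i$ are pairwise coprime and $q_0$ is square-free.

\subsection{A bound with absolute values}
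The following lemma avoids the factor $d(t)$ in the pointwise bound \eqref{eq:basic}. The idea of gaining from the mean absolute value of the local factors is due to Hooley \cite{HooleyRoots}.

\begin{lemma}\label{le:abs}
Assume \eqref{eq:split}. Let $f$ be as in \eqref{eq:shiu}, $t\mid q$, $(a,q)=1$, and $X^{0.332}\leq N\leq X$. Then
\[
\sum_{n\leq N}f(n)|\Kl(an;t)|\ll\Bigl(\frac qt\Bigr)^{1/4}0.9^{\omega(q_0)}d(q_3)\frac N\cL\exp\Bigl(\sum_{p\leq X}\frac{f(p)}p\Bigr).
\]
\end{lemma}
\begin{proof}
Let $t_i=(t,q_i)$. By \eqref{eq:basic} there are units $a_i$ modulo $t_i$ such that
\[
|\Kl(an;t)|\leq d(q_3)(\Phi_1(n)+\Phi_2(n)),\qquad\Phi_i(n)=|\Kl(a_0n;t_0)|\,\Kl(a_in;t_i)^2.
\]
Fix $i\in\{1,2\}$ and put $m=t_0t_i$. Applying \eqref{eq:elem} and \eqref{eq:ST} at each prime of $m$, we have for every integer $n_0$
\[
\sum_{c\,(m)^*}\Phi_i(n_0c)\ll0.9^{\omega(t_0)}\varphi(m)\leq(q/t)^{1/4}\,0.9^{\omega(q_0)}\varphi(m).
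\]
Write $n=n_0n_1$ with $n_0\mid m^\infty$ and $(n_1,m)=1$. The terms with $n_0>X^{0.001}$ contribute at most $NX^{-0.0005+o(1)}$, because $\sum_{n_0\mid m^\infty}n_0^{-1/2}=X^{o(1)}$. This is acceptable. For smaller $n_0$ we have $N/n_0\geq X^{0.331}$, so we may apply \eqref{eq:shiu} to $n_1$ in each primitive class modulo $m$. We conclude with $\sum_{n_0\mid m^\infty}f(n_0)/n_0\ll\exp(\sum_{p\mid m}f(p)/p)$.
\end{proof}

\subsection{Vorono\"\i\ summation}
\begin{proposition}\label{pr:voronoi}
Assume \eqref{eq:split}, and let $(a,q)=1$ and $Z\leq X$. The bound
\[
\Delta(Z;q,a)\ll\kappa^{2/3}X^{1/3}\cL+\frac X{q\cL}
\]
holds in each of the following cases.
\begin{enumerate}
\item[(i)] $\kappa=\cL^{-2}+0.9^{\omega(q_0)}d(q_3)$.
\item[(ii)] $d(q)\leq\cL^A$, the class $a$ is $(P,Q)$-regular, and $\kappa=d(q_3)(\log P/\log Q)^2$. Here the implied constant may depend on $A$.
\end{enumerate}
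\end{proposition}
\begin{proof}
In case (i) let $\cS=\emptyset$, and in case (ii) let $\cS$ be as in Section \ref{sec:bilinear}. We apply Lemma \ref{le:abs} to $f(n)=d(n)\1_{n\notin\cS}$ and use Mertens' theorem. In case (ii) the primes $p>P$ dividing $q$ have $\sum1/p\ll1$. In both cases we get, for $t\mid q$ and $X^{0.332}\leq N\leq X$,
\begin{equation}\label{eq:notS}
\sum_{n\leq N,\ n\notin\cS}d(n)|\Kl(\pm an;t)|\ll\kappa\,(q/t)^{1/4}N\cL.
\end{equation}

Put $\delta=\max(\cL^{-2},\kappa^{2/3}qX^{-2/3})$. We must show that $\Delta(Z;q,a)\ll\delta X\cL/q$. Since $\kappa\geq\cL^{-2}$, errors of size $X^{1/3}/\cL$ are acceptable. By \eqref{eq:shiu} we may assume that $Z>4\delta X$. Choose a smooth function $0\leq\psi\leq1$ that is supported on $[\delta X,Z]$, equals $1$ on $[2\delta X,Z-\delta X]$, and has $\|\psi^{(j)}\|_1\ll_j(\delta X)^{1-j}$ for $j\geq1$. By \eqref{eq:shiu}, replacing the condition $n\leq Z$ by the weight $\psi(n)$ changes $\Delta(Z;q,a)$ by $O(\delta X\cL/q)$.

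We write $\1_{n\equiv a\,(q)}=q^{-1}\sum_{t\mid q}\sum_{b\,(t)^*}e_t(b(n-a))$ and apply the Vorono\"\i\ formula \cite[Section 4.5]{IK}. Its main term is the same for all primitive $a$. The smoothed discrepancy is therefore $\mathcal E(a)$ minus the mean of $\mathcal E$ over the primitive classes, where
\[
\mathcal E(a)=\frac1q\sum_{t\mid q}\frac1{\sqrt t}\sum_\pm\sum_{n\geq1}d(n)\Kl(\pm an;t)\Psi_\pm\Bigl(\frac n{t^2}\Bigr),
\]
\[
\Psi_+(\xi)=-2\pi\int\psi(x)Y_0(4\pi\sqrt{\xi x})\,dx,\qquad\Psi_-(\xi)=4\int\psi(x)K_0(4\pi\sqrt{\xi x})\,dx.
\]
We claim that
\begin{equation}\label{eq:bessel}
|\Psi_\pm(\xi)|+\delta\xi|\Psi_\pm'(\xi)|\ll X^{1/4}\xi^{-3/4}(1+\delta^2X\xi)^{-1}.
\end{equation}
Recall that $Y_j(z),K_j(z)\ll_jz^{-1/2}+z^{-j}$ for $j\geq1$, and $Y_0(z),K_0(z)\ll z^{-1/2}$. The latter gives the bound for $\Psi_\pm$ when $\xi X\leq1$. When $\xi X>1$, integrating by parts $j$ times gives $\Psi_\pm(\xi)\ll\xi^{-j/2-1/4}X^{j/2-1/4}\|\psi^{(j)}\|_1$, and we take $j=1$ and $j=3$. Finally, $\xi\Psi_\pm'(\xi)$ is the transform of $-(x\psi)'$, for which these bounds are larger by a factor $O(\delta^{-1})$. This proves \eqref{eq:bessel}.

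Split $n$ into dyadic ranges $n\sim N$. On such a range $q^{-1}t^{-1/2}\Psi_\pm(n/t^2)\ll W/N$, where
\[
W=W(t,N):=\frac tq\,\frac{(XN)^{1/4}}{1+N/N_t},\qquad N_t:=\frac{t^2}{\delta^2X}\leq X^{1/3}\cL^8.
\]
Summing over dyadic $N$ gives
\begin{equation}\label{eq:W}
\sum_NW(t,N)\ll(t/q)^{3/2}\sqrt{q/\delta}.
\end{equation}
The mean of $\Kl(\pm an;t)$ over primitive $a$ is $\mu(t)c_t(n)/(\varphi(t)\sqrt t)\ll t^{-1/2}$, so the mean of $\mathcal E$ is $O(\cL^3)$. By \eqref{eq:basic}, the ranges $N<X^{0.332}$ and $N>X^{1/2}$ contribute at most $X^{0.333+o(1)}$ to $\mathcal E(a)$. In the other ranges, \eqref{eq:notS} and \eqref{eq:W} show that the $n\notin\cS$ contribute
\[
\ll\kappa\cL\sqrt{q/\delta}\,\sum_{t\mid q}(t/q)^{5/4}\ll\delta X\cL/q.
\]
This proves case (i).

It remains to treat $n\in\cS$ in case (ii). There are $O(\cL^{A+1})$ pairs $(t,N)$ left, and each trivially contributes $O(W\cL^{A+1})$. So we may assume that $W>X^{1/3}\cL^{-2A-3}$. Since
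\[
W\leq\min\bigl((XN)^{1/4},\ \sqrt{t/\delta},\ X^{1/4}N_tN^{-3/4}\bigr),
\]
this forces $t\in\cT$ and $X^{1/3}\cL^{-B}\leq N\leq N_0/2$. By Lemma \ref{le:ramare}, \eqref{eq:bessel}, and partial summation, the pair $(t,N)$ then contributes
\[
\ll\delta^{-1}\frac WN\,N_0\cL^{3-5B}\leq W\cL^{5-3B}.
\]
By \eqref{eq:W} the total is $O(X^{1/3}\cL^{7-3B})$, which is acceptable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:factorable}}
By Proposition \ref{pr:factorable} with $R=\cL^\lambda$, every primitive class is $(\cL^{B'},\cL^{\lambda/8})$-regular. We apply Proposition \ref{pr:voronoi}(ii) with $q_0=1$ and $\kappa=d(q_3)(8B'/\lambda)^2$. \qed

\section{Proof of Theorems \ref{thm:few} and \ref{thm:all}}
Irving \cite[Theorem 1.2]{Irving} proved that if $246\varpi+18\eta<1$, then $\Delta(X;q,a)\ll X^{1-c}/q$ for some $c>0$, for all square-free $X^\eta$-smooth $q\leq X^{2/3+\varpi}$ and all $(a,q)=1$. Taking $\eta=1/20$ and $\varpi=1/3000$, we may assume that $q$ has a prime factor larger than $X^{1/20}$.

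Let $q_3$ be the product of the prime factors of $q$ that exceed $X^{0.01}$. Then $d(q_3)\ll1$ and $q':=q/q_3\leq X^{0.617}$. Let $q_0$ be the product of the $\lfloor\omega(q')/100\rfloor$ smallest prime factors of $q'$, so that $q_0\leq X^{0.01}$. Let $q_1$ be the largest divisor of $q'/q_0$ not exceeding $X^{0.32}$, and put $q_2=q'/(q_0q_1)$. Either $q_2=1$ or $q_1>X^{0.31}$, so $q_2\leq X^{0.32}$. Thus \eqref{eq:split} holds.

Suppose that $d(q)>\cL^{2000}$. Then $0.9^{\omega(q_0)}\ll\cL^{-3}$, and Proposition \ref{pr:voronoi}(i) applies with $\kappa\ll\cL^{-2}$. Since $\lambda\leq\cL$ in both theorems, this gives \eqref{eq:main} for every primitive $a$.

Suppose now that $d(q)\leq\cL^{2000}$. Then Theorem \ref{thm:all} follows from Theorem \ref{thm:factorable}. Theorem \ref{thm:few} follows from Proposition \ref{pr:general} and Proposition \ref{pr:voronoi}(ii), where now $\kappa\ll\lambda^{-2}$. \qed

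\section{Proof of Theorem \ref{thm:cubic}}
Implied constants may depend on $F$, $G$, and $\eps$. Take $X\asymp T^3$ so that $|xF(y)+G(y)|\leq X$ for $0\leq x,y\leq T$. Let $F_0$ be the primitive square-free polynomial with the same roots as $F$, and let $\rho(k)$ be its number of roots modulo $k$. Then $\rho(p^j)\ll1$. Since $F$ is a constant multiple of $F_0$ or of $F_0^2$,
\begin{equation}\label{eq:roots}
\#\{y\leq T:\ k\mid F(y)\}\ll k^{o(1)}(Tk^{-1/2}+1).
\end{equation}

\subsection{The main term}
We may ignore the zeros of $F$. For other $y$ put $g=(F(y),G(y))$ and $q=|F(y)|/g$. Here $g\ll1$, because $F$ and $G$ have no common root. The identity $d(gn)=\sum_{u\mid(g,n)}\mu(u)d(g/u)d(n/u)$ gives
\[
D(y):=\sum_{x\leq T}d(xF(y)+G(y))=\sum_{\substack{u\mid g\\ (u,q)=1}}\mu(u)d(g/u)\sum_{\substack{m\in I_u\\ m\equiv a_u\pmod q}}d(m),
\]
where $(a_u,q)=1$ and $I_u\subseteq[-X,X]$ is an interval of length $Tq/u$. By \eqref{eq:shiu} we always have $D(y)\ll T\cL$. We may therefore discard any $O(T\log\cL/\cL)$ values of $y$, and we first discard $y\leq T/\cL$.

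The hyperbola method gives, for $Z\leq X$,
\[
\sum_{m\leq Z,\ (m,q)=1}d(m)=\frac{\varphi(q)^2}{q^2}\int_0^Z\Bigl(\log v+2\gamma+2\sum_{p\mid q}\frac{\log p}{p-1}\Bigr)dv+O(X^{1/2+o(1)}).
\]
The sum over $p$ is $O(\log\cL)$, and $|I_u|\gg X\cL^{-2}$. Hence
\begin{equation}\label{eq:fibre}
D(y)=\sigma(y)T\cL+O\Bigl(T\log\cL+\max_{Z\leq X}\max_{(a,q)=1}|\Delta(Z;q,a)|\Bigr),
\end{equation}
where
\[
\sigma(y):=\frac{\varphi(q)}q\sum_{\substack{u\mid g\\ (u,q)=1}}\frac{\mu(u)d(g/u)}u=\sum_{t\mid F(y)}\frac{c_t(G(y))}t.
\]
To check the last identity, let $p^\alpha\,\|\,F(y)$ and $p^\beta\,\|\,g$. On both sides the factor at $p$ is $(\beta+1)(1-1/p)$ if $\beta<\alpha$, and $1+\alpha(1-1/p)$ if $\beta=\alpha$.

We have $\sigma(y)\ll1$, and $|c_t(G(y))|\leq g$ for $t\mid F(y)$. In the sum of $\sigma(y)$ over $y\leq T$, the divisors $t>\sqrt T$ contribute at most $T^{1/2+o(1)}$. For $t\leq\sqrt T$ we use periodicity modulo $t$. By \eqref{eq:roots} the $t$-th term of $\mathfrak S$ is $\ll t^{-3/2+o(1)}$, so
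\[
\sum_{y\leq T}\sigma(y)=\mathfrak ST+O(T^{4/5}).
\]
As $\cL=3\log T+O(1)$, this gives the main term. The Euler product for $\mathfrak S$ converges absolutely. Its factor at $p$ is an average of the factors above, so it is at least $1-1/p$. Thus $\mathfrak S>0$.

\subsection{The error term}
Let $U=\eps\log\cL$ and $z=T^{1/U}$. All but $O(T/\cL)$ values $y\leq T$ have the following properties.
\begin{enumerate}
\item[(a)] $d(F(y))\leq\cL^A$, for a suitable constant $A$.
\item[(b)] The cube-full part of $F(y)$ is at most $X^{0.01}$.
\item[(c)] The $z$-smooth part of $F(y)$ is at most $X^{0.33}$.
\end{enumerate}
Property (a) follows from van der Corput's bound $\sum_{y\leq T}d(F(y))\ll T\cL^{O(1)}$ \cite{vdC}. If (b) fails, then $k^3\mid F(y)$ for some $X^{0.002}\leq k\ll T^{2/3}$, and we sum \eqref{eq:roots} over these $k^3$. If (c) fails, then $F_0(y)$ has a $z$-smooth divisor $k\in(T^{1/3},T^{1/3}z]$. By Rankin's trick with $\eta=\log U/\log z$, the number of such $y$ is
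\[
\ll T^{1-\eta/3}\prod_{p\leq z}\bigl(1+O(p^{\eta-1})\bigr)\ll TU^{-U/3}e^{O(U)}\cL^{O(1)}\ll T/\cL.
\]

Let $p(y)$ be the largest prime factor of $F(y)$ not exceeding $X^{0.05}$, or $1$ if there is none. Define $\lambda(y)$ by $p(y)=\cL^{\lambda(y)}$. We have $\sum_{p\leq w}\rho(p)/p=\nu\log\log w+O(1)$ with $\nu\in\{1,2\}$. So the upper bound sieve \cite[Chapter 6]{IK} gives, for $\lambda\geq1$,
\begin{equation}\label{eq:sieve}
\#\{y\leq T:\ \lambda(y)\leq\lambda\}\ll\lambda T\log\cL/\cL.
\end{equation}
We discard the $y$ that fail (a), (b), or (c), and those with $\lambda(y)<1$.

For the remaining $y$ we have $p(y)\mid q$. Let $r$ be the product of the prime powers $p^j\,\|\,q$ with $j\geq3$ or $p=p(y)$. Then $q/r$ is cube-free and $p(y)\leq r\leq X^{0.11}\leq X^{1/3}/p(y)$. Let $q_1$ be the $z$-smooth part of $q$, and let $q_2=1$. Then $d(q_3)\leq2^{3U}\leq\cL^{3\eps}$. By Theorem \ref{thm:factorable} the maximum in \eqref{eq:fibre} is
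\[
\ll T\cL^{1+3\eps}\lambda(y)^{-4/3}+\frac{T^3}{y^2\cL}.
\]
We sum over $y>T/\cL$, using \eqref{eq:sieve} on dyadic ranges of $\lambda(y)$. The result is $O(T^2\cL^{4\eps})$. Since $\eps$ is arbitrary, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:hyperbola}}
We use Section \ref{sec:bilinear} with $q=p$, $X=p^{3/2}$, and $A=1$. Let $P,Q$ be as in Proposition \ref{pr:general}. It suffices to represent every $(P,Q)$-regular class $a$. Put $Y=Cp^{3/4}/\lambda$ and $H=p/Y$. Fix a smooth $w\geq0$ supported on $[1/2,1]$ with $\widehat w(0)=1$. By Poisson summation
\[
\sum_{mn\equiv a\pmod p}w\Bigl(\frac mY\Bigr)w\Bigl(\frac nY\Bigr)=\frac{C^2\sqrt p}{\lambda^2}+\frac{\sqrt p}{H^2}\sum_{0<|h|,|k|\leq H\cL}\widehat w\Bigl(\frac hH\Bigr)\widehat w\Bigl(\frac kH\Bigr)\Kl(ahk;p)+o\Bigl(\frac{\sqrt p}{\lambda^2}\Bigr).
\]
By \eqref{eq:shiu}, for $y\geq H$ there are $O(y/\lambda)$ positive integers up to $y$ outside $\cS$. So the terms with $|h|,|k|\notin\cS$ contribute $O(\sqrt p/\lambda^2)$, with an implied constant independent of $C$.

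The other terms have either $|h|\in\cS$, or $|h|\notin\cS$ and $|k|\in\cS$. We apply \eqref{eq:ramare} to $|h|$ in the first case and to $|k|$ in the second, at a cost of $O(\sqrt p\,\cL^2/P)$. We remove the weight $\widehat w$ from the sum over $\ell$ by partial summation and merge the other two variables. Since $(H\cL)^2\leq N_0$, the bound \eqref{eq:typeII} shows that these terms contribute
\[
\ll\frac{\sqrt p}{H^2}N_0\cL^{3-5B}=o\Bigl(\frac{\sqrt p}{\lambda^2}\Bigr).
\]
Hence the weighted count is positive if $C$ is a large constant and $p$ is large. \qed

\begin{thebibliography}{99}
\bibitem{BHS} W.~D. Banks, D.~R. Heath-Brown, and I.~E. Shparlinski. On the average value of divisor sums in arithmetic progressions. \emph{Int. Math. Res. Not.}, 2005(1):1--25.
\bibitem{Blomer} V.~Blomer. The average value of divisor sums in arithmetic progressions. \emph{Q. J. Math.}, 59:275--286, 2008.
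\bibitem{vdC} J.~G. van der Corput. Une in\'egalit\'e relative au nombre des diviseurs. \emph{Nederl. Akad. Wetensch. Proc.}, 42:547--553, 1939.
\bibitem{Deligne} P.~Deligne. La conjecture de Weil II. \emph{Publ. Math. IH\'ES}, 52:137--252, 1980.
\bibitem{Fouvry} \'E.~Fouvry. Sur le probl\`eme des diviseurs de Titchmarsh. \emph{J. Reine Angew. Math.}, 357:51--76, 1985.
\bibitem{FI} \'E.~Fouvry and H.~Iwaniec. The divisor function over arithmetic progressions. \emph{Acta Arith.}, 61:271--287, 1992.
\bibitem{FKM} \'E.~Fouvry, E.~Kowalski, and P.~Michel. A study in sums of products. \emph{Philos. Trans. Roy. Soc. A}, 373:20140309, 2015.
\bibitem{GM} L.~Grimmelt and J.~Merikoski. The divisor function along arithmetic progressions and binary cubic polynomials. arXiv:2508.17979, 2025.
\bibitem{HB} D.~R. Heath-Brown. Hybrid bounds for Dirichlet $L$-functions. \emph{Invent. Math.}, 47:149--170, 1978.
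\bibitem{Hooley} C.~Hooley. An asymptotic formula in the theory of numbers. \emph{Proc. London Math. Soc. (3)}, 7:396--413, 1957.
\bibitem{HooleyRoots} C.~Hooley. On the distribution of the roots of polynomial congruences. \emph{Mathematika}, 11:39--49, 1964.
\bibitem{Irving} A.~J. Irving. The divisor function in arithmetic progressions to smooth moduli. \emph{Int. Math. Res. Not.}, 2015(15):6675--6698.
\bibitem{IK} H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}. American Mathematical Society, 2004.
\bibitem{Katai} I.~K\'atai. A remark on a theorem of H.~Daboussi. \emph{Acta Math. Hungar.}, 47:223--225, 1986.
\bibitem{Katz} N.~M. Katz. \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}. Princeton University Press, 1988.
\bibitem{KerrS} B.~Kerr and I.~E. Shparlinski. Bilinear sums of Kloosterman sums, multiplicative congruences and average values of the divisor function over families of arithmetic progressions. \emph{Res. Number Theory}, 6:16, 2020.
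\bibitem{Khan} R.~Khan. The divisor function in arithmetic progressions modulo prime powers. \emph{Mathematika}, 62:898--908, 2016.
\bibitem{KS} M.~A. Korolev and I.~E. Shparlinski. Sums of algebraic trace functions twisted by arithmetic functions. \emph{Pacific J. Math.}, 304:505--522, 2020.
\bibitem{LSZ} K.~Liu, I.~E. Shparlinski, and T.~Zhang. Divisor problem in arithmetic progressions modulo a prime power. \emph{Adv. Math.}, 325:459--481, 2018.
\bibitem{MR} K.~Matom\"aki and M.~Radziwi\l\l. Multiplicative functions in short intervals. \emph{Ann. of Math. (2)}, 183:1015--1056, 2016.
\bibitem{Shiu} P.~Shiu. A Brun--Titchmarsh theorem for multiplicative functions. \emph{J. Reine Angew. Math.}, 313:161--170, 1980.
\bibitem{Shparlinski} I.~E. Shparlinski. Modular hyperbolas. \emph{Jpn. J. Math.}, 7:235--294, 2012.
\end{thebibliography}
\end{document}
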